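\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The Variance of the Divergence Integral Associated with a Fractional Bessel Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R=|B|$ be the Euclidean norm of a fractional Brownian motion in $\R^d$ with Hurst parameter $H$, and let $X_t=\sum_{j=1}^d\int_0^t\frac{B^j_s}{R_s}\,dB^j_s$. A theorem of Hu and Nualart says that $X$ fails to be a fractional Brownian motion whenever $H\neq1/2$. We give an elementary proof, for all $d\ge1$ and all $H\ne1/2$, by showing that $\E X_1^2-1$ has the sign of $H-1/2$. It follows that $X$ does not even have stationary increments.
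\end{abstract}

\section{Introduction}

Let $B^1,\dots,B^d$ be independent fractional Brownian motions with Hurst parameter $H\in(0,1)$, that is, continuous centered Gaussian processes with covariance $\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$. Put $B=(B^1,\dots,B^d)$. The fractional Bessel process $R_t=|B_t|$ splits as
\begin{equation}
R_t=X_t+A_t,\qquad X_t=\sum_{j=1}^d\int_0^t\frac{B^j_s}{R_s}\,dB^j_s, \label{dec}
\end{equation}
where the integrals are of divergence type and $A$ is the increasing process
\begin{equation}
A_t=\begin{cases}
H(d-1)\int_0^t s^{2H-1}R_s^{-1}\,ds & \text{if } d\ge2,\\[4pt]
2H\int_0^t s^{2H-1}\delta_0(B_s)\,ds & \text{if } d=1.
\end{cases} \label{drift}
\end{equation}
See \cite{CNT}, \cite{ChN} for $d=1$ and \cite{GN}, \cite{HN}, \cite{EN} for $d\ge2$.

For $H=1/2$, L\'evy's theorem shows that $X$ is a Brownian motion. The main result of Hu and Nualart \cite{HN} is that for every other $H$ it is not a fractional Brownian motion. Their argument expands $X$ in Wiener chaos and applies the transformation that turns a fractional Brownian motion into a martingale. The kernel of the second chaos is then studied with fractional integrals when $H>1/2$ and with fractional derivatives when $H<1/2$. Maayan and Mayer-Wolf \cite{MM} gave a more direct proof for $H>1/2$. They derive from Malliavin calculus a covariance formula for divergence integrals with non-smooth integrands, and then examine the mixed second derivative of the covariance of $X$. In the same range, the covariance of distant increments of $X$ had been estimated in \cite{HN}.

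Like \cite{MM}, we use second moments, but a single one is enough and it settles both ranges of $H$. We shall prove that
\begin{equation}
\E X_1^2>1\ \text{ if } H>\tfrac12,\qquad \E X_1^2<1\ \text{ if } H<\tfrac12. \label{main}
\end{equation}
This gives the theorem, since a fractional Brownian motion of any Hurst parameter has variance $1$ at time $1$. To obtain (\ref{main}) we expand the square $(R_1-A_1)^2$ and use scaling, which yields
\begin{equation}
\E X_1^2=d+\int_0^1\Phi(\rho(x))\,dx . \label{key}
\end{equation}
Here $\Phi$ is a strictly increasing function that does not depend on $H$, and $\rho(x)$ is the correlation of $B^1$ between the times $x^{1/H}$ and $1$. For Brownian motion $\rho(x)=x$ and the variance is $1$. For $H>1/2$ the correlation is larger, and for $H<1/2$ it is smaller. This comparison is in the spirit of Slepian \cite{Sl}, although his inequality is not used. No chaos expansion, fractional calculus or covariance formula for divergence integrals is needed.

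Section 2 contains two short lemmas and, to keep the paper self-contained, a proof of the known formula (\ref{dec}). Section 3 proves (\ref{main}) for $d=1$. Section 4 does so for $d\ge2$, and shows that no constant multiple of a fractional Brownian motion has the law of $X$ either.

\section{Preliminaries}

Throughout, $\xi$ and $\zeta$ are independent standard normal vectors in $\R^d$, and
\[
\eta_r=r\xi+\sqrt{1-r^2}\,\zeta,\qquad 0\le r<1 .
\]
We write $p_v(z)=(2\pi v)^{-d/2}\exp(-\frac1{2v}\sum_jz_j^2)$ for the heat kernel.

It is convenient to use the following form of Lamperti's transformation \cite{La}:
\[
U_x=x^{-1}B_{x^{1/H}},\qquad x>0.
\]
Each $U_x$ is a standard normal vector, and the law of $\{U_{cx},x>0\}$ is the same for all $c>0$. For $x<y$ we have $\E(U^j_xU^j_y)=\rho(x/y)$, where
\[
\rho(x)=\frac{1+x^2-(1-x^{1/H})^{2H}}{2x},\qquad 0<x<1.
\]

\begin{lemma}\label{rho}
For $0<x<1$ we have $0<\rho(x)<1$, and $\rho(x)-x$ has the sign of $H-\frac12$. Moreover, $\int_0^1(1-\rho(x)^2)^{-1/2}dx<\infty$.
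\end{lemma}

\begin{proof}
Clearly $\rho>0$. With $s=x^{1/H}$,
\begin{align*}
2x(\rho(x)-x)&=1-s^{2H}-(1-s)^{2H},\\
2x(1-\rho(x))&=(1-s)^{2H}-(1-s^H)^2 .
\end{align*}
The sum $s^a+(1-s)^a$ is strictly decreasing in $a$ and equals $1$ at $a=1$. Taking $a=2H$ gives the sign of the first line, and taking $a=H$ shows that the second is positive. Finally, $\rho(x)\to0$ as $x\to0$, and $1-\rho(x)\sim\frac12((1-x)/H)^{2H}$ as $x\to1$. The integral therefore converges, because $H<1$.
\end{proof}

For a Borel function $g\ge0$ on $\R^d$ set $J_t(g)=\int_0^{t^H}g(U_x)\,dx$.

\begin{lemma}\label{square}
For Borel functions $f,g\ge0$,
\begin{equation}
\E[J_t(f)J_t(g)]=t^{2H}\int_0^1\E\big[f(\xi)g(\eta_{\rho(x)})\big]\,dx. \label{JJ}
\end{equation}
If $J_1(g)\in L^2(\Omega)$, then
\begin{equation}
\E(R_1-J_1(g))^2=d+\int_0^1\Phi_g(\rho(x))\,dx, \label{RJ}
\end{equation}
where $\Phi_g(r)=\E[g(\xi)g(\eta_r)]-2\,\E[g(\xi)|\eta_r|]$.
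\end{lemma}

\begin{proof}
For $x<y$, both $(U_x,U_y)$ and $(U_y,U_x)$ have the law of $(\xi,\eta_{\rho(x/y)})$. If $k(x)$ denotes the integrand in (\ref{JJ}), the left side of (\ref{JJ}) is thus
\[
2\int_0^{t^H}\!\!\int_0^y k(x/y)\,dx\,dy=t^{2H}\int_0^1k(x)\,dx .
\]
For (\ref{RJ}), expand the square and use $R_1=|U_1|$ and $\E R_1^2=d$.
\end{proof}

We now express the process (\ref{drift}) in this notation. If $d\ge2$, the substitution $x=s^H$ gives
\[
A_t=J_t(g),\qquad g(z)=(d-1)/|z|.
\]
The constant $C=\sup_z\E|z+\zeta|^{-1}$ is finite, because $1/|z|$ is integrable on the unit ball and $\zeta$ has a bounded density. Conditioning on $\xi$ gives $\E[|\xi|^{-1}|\eta_r|^{-1}]\le C^2(1-r^2)^{-1/2}$. Hence $A_t\in L^2(\Omega)$, by (\ref{JJ}) and Lemma \ref{rho}.

If $d=1$, the weighted local time in (\ref{drift}) is, in the classical way (compare \cite{Ber}), the $L^2(\Omega)$ limit
\[
A_t=\lim_{\varepsilon\downarrow0}J_t(2p_\varepsilon).
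\]
To see that it exists, note that
\begin{equation}
\E[2p_\varepsilon(\xi)\,2p_{\varepsilon'}(\eta_r)]=\frac2\pi\big((1+\varepsilon)(1+\varepsilon')-r^2\big)^{-1/2}. \label{pp}
\end{equation}
Indeed, the left side is $4$ times the density at the origin of a centered Gaussian pair with variances $1+\varepsilon$, $1+\varepsilon'$ and covariance $r$. By (\ref{JJ}) and Lemma \ref{rho}, $\E[J_t(2p_\varepsilon)J_t(2p_{\varepsilon'})]$ has a finite limit as $\varepsilon,\varepsilon'\downarrow0$, so the family is Cauchy.

It remains to recall the meaning of $X_t$. Fix $T\ge t$, and let $\mathcal G$ be the Gaussian space generated by $B$ on $[0,T]$. For $G\in\mathcal G$ put $m(s)=\E(GB_s)\in\R^d$. The duality relation that defines the divergence, applied to the test variable $e^{iG}$, says that $X_t$ is an integrable functional of $\{B_s,s\le T\}$ such that
\begin{equation}
\E(e^{iG}X_t)=i\int_0^t\E\Big(e^{iG}\frac{B_s}{R_s}\Big)\cdot m'(s)\,ds . \label{dual}
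\end{equation}
Here $G$ ranges over a dense subspace $\mathcal G_0$ of $\mathcal G$ on which $m$ is absolutely continuous. For the ordinary divergence, and for the extended one of \cite{EN}, one can take the linear span of the variables $B^j_s$. For the extended divergence of \cite[Definition 1]{HN} one takes, in the notation used there, $G=\sum_jB^j(\phi_j)$ with $\phi_j\in\mathcal H_2$, and then $m_j'=K_H^{*,a}K_H^*\phi_j$. Only (\ref{dual}) will be used, so the choice does not matter.

The next lemma is the formula of It\^o and Tanaka quoted in the Introduction. Its proof, by exponential test variables and the heat equation, follows the method of Bender \cite{Be}.

\begin{lemma}\label{ito}
For all $d\ge1$, $H\in(0,1)$ and $t>0$ we have $X_t=R_t-A_t$.
\end{lemma}

\begin{proof}
Fix $G\in\mathcal G_0$. For $s>0$, Gaussian conditioning gives
\[
q_s(z):=\E(e^{iG}\mid B_s=z)\,p_{s^{2H}}(z)=e^{-\E G^2/2}\,p_{s^{2H}}(z-im(s)).
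\]
By the heat equation, $\partial_sq_s=Hs^{2H-1}\Delta q_s-i\,m'(s)\cdot\nabla q_s$ for almost every $s$. The distribution $\mu=\Delta|z|$ is $(d-1)|z|^{-1}dz$ if $d\ge2$ and $2\delta_0$ if $d=1$. Multiplying by $|z|$, integrating by parts in $z$, and integrating over $s\in[a,t]$ with $a\downarrow0$, we obtain
\[
\E(e^{iG}R_t)=H\int_0^ts^{2H-1}\!\int q_s\,d\mu\,ds+i\int_0^t\E\Big(e^{iG}\frac{B_s}{R_s}\Big)\cdot m'(s)\,ds .
\]
The second term is $\E(e^{iG}X_t)$, and the first is $\E(e^{iG}A_t)$. The latter claim is Fubini's theorem if $d\ge2$. If $d=1$, it follows from the bound $|q_s|\le s^{-H}$ by letting $\varepsilon\downarrow0$ in
\[
\E\big(e^{iG}J_t(2p_\varepsilon)\big)=H\int_0^ts^{2H-1}\int_\R2p_\varepsilon(w)\,q_s(s^Hw)\,dw\,ds .
\]
Thus $\E[e^{iG}(R_t-A_t-X_t)]=0$ for $G\in\mathcal G_0$, and by density for $G\in\mathcal G$. By uniqueness of Fourier transforms, $R_t-A_t-X_t$ has conditional expectation zero given any finitely many values of $B$ on $[0,T]$. Hence it vanishes.
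\end{proof}

Lemma \ref{ito} and the scale invariance of $U$ show that
\begin{equation}
X_t\ \text{ has the law of }\ t^HX_1 . \label{ss}
\end{equation}

\section{The process $\int_0^t\mathrm{sign}(B_s)\,dB_s$}

In dimension one the function $\Phi$ is explicit.

\begin{proposition}\label{one}
If $d=1$, then (\ref{key}) holds with
\[
\Phi(r)=\frac2\pi\left(\frac1{\sqrt{1-r^2}}-2\sqrt{1-r^2}\right),
\]
and $\E X_1^2-1$ has the sign of $H-\frac12$.
\end{proposition}

\begin{proof}
Take $g=2p_\varepsilon$ in (\ref{RJ}) and let $\varepsilon\downarrow0$. The left side tends to $\E X_1^2$. By (\ref{pp}), $\E[g(\xi)g(\eta_r)]$ increases to $\frac2\pi(1-r^2)^{-1/2}$. Also
\[
\E[g(\xi)|\eta_r|]\longrightarrow 2p_1(0)\sqrt{1-r^2}\;\E|\zeta|=\frac2\pi\sqrt{1-r^2},
\]
and this expectation is at most $2\sup_zp_1(z)(|z|+1)$. This proves (\ref{key}).

Since $\int_0^1\Phi(x)\,dx=\frac2\pi(\frac\pi2-\frac\pi2)=0$, we can rewrite (\ref{key}) as
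\begin{equation}
\E X_1^2-1=\int_0^1\big[\Phi(\rho(x))-\Phi(x)\big]\,dx . \label{compare}
\end{equation}
The function $\Phi$ is strictly increasing on $[0,1)$. By Lemma \ref{rho}, the integrand has the sign of $H-\frac12$ at every $x\in(0,1)$.
\end{proof}

\section{General Dimension}

For $d\ge2$ there is no need to compute $\Phi$.

\begin{proposition}\label{many}
If $d\ge2$, then $\E X_1^2-1$ has the sign of $H-\frac12$.
\end{proposition}

\begin{proof}
Formula (\ref{RJ}) with $g(z)=(d-1)/|z|$ is (\ref{key}) with
\[
\Phi(r)=(d-1)^2\,\E\frac1{|\xi||\eta_r|}-(d-1)\,\E\frac{2|\eta_r|}{|\xi|}.
\]
Both expectations are finite for $0\le r<1$, and neither involves $H$. When $H=\frac12$ we have $\rho(x)=x$, and $X_1$ is the It\^o integral of a unit vector, so that $\E X_1^2=1$. Therefore $d+\int_0^1\Phi(x)\,dx=1$, and (\ref{compare}) holds for every $H$.

By Lemma \ref{rho}, it suffices to show that $\Phi$ is strictly increasing. For $a,b>0$, the Gaussian integral
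\[
L_r(a,b)=\E\,e^{-a|\xi|^2-b|\eta_r|^2}=\big((1+2a)(1+2b)-4abr^2\big)^{-d/2}
\]
is strictly increasing in $r\in[0,1)$. The identities
\[
\frac1{|z|}=\frac1{\sqrt\pi}\int_0^\infty e^{-a|z|^2}\frac{da}{a^{1/2}},\qquad
2|z|=\frac1{\sqrt\pi}\int_0^\infty\big(1-e^{-b|z|^2}\big)\frac{db}{b^{3/2}}
\]
and Tonelli's theorem give
\begin{align*}
\E\frac1{|\xi||\eta_r|}&=\frac1\pi\int_0^\infty\!\!\int_0^\infty L_r(a,b)\,\frac{da\,db}{a^{1/2}b^{1/2}},\\
\E\frac{2|\eta_r|}{|\xi|}&=\frac1\pi\int_0^\infty\!\!\int_0^\infty\big[(1+2a)^{-d/2}-L_r(a,b)\big]\frac{da\,db}{a^{1/2}b^{3/2}} .
\end{align*}
The first expression is strictly increasing in $r$ and the second is decreasing, as required.
\end{proof}

We can now state the theorem of \cite{HN}, in a form that does not depend on how a fractional Brownian motion is normalized. Its second part uses the fact that $X$ moves over a short interval like a projection of $B$. The same idea underlies the computation of the $1/H$-variation of $X$ in \cite{GN} and \cite{EN}.

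\begin{theorem}
Let $d\ge1$ and $H\ne\frac12$. Then $X$ is not a fractional Brownian motion, of any Hurst parameter. Moreover, its increments are not stationary, so it is not a constant multiple of one.
\end{theorem}

\begin{proof}
Propositions \ref{one} and \ref{many} give $\E X_1^2\ne1$, which proves the first assertion.

For the second, let $h\downarrow0$. The vector $Z_h=h^{-H}(B_{1+h}-B_1)$ is standard normal, and
\[
\E(B_1^jZ_h^j)=\tfrac12h^{-H}\big((1+h)^{2H}-1-h^{2H}\big)\longrightarrow0 .
\]
Hence $(B_1,B_{1+h},Z_h)$ converges in law to $(\xi,\xi,\zeta)$, and
\[
\frac{R_{1+h}-R_1}{h^H}=\frac{(B_{1+h}+B_1)\cdot Z_h}{|B_{1+h}|+|B_1|}
\]
converges in law to $\xi\cdot\zeta/|\xi|$, which is $N(0,1)$. Since $A$ is increasing and $\E A_t=t^H\E A_1$, we have $\E|A_{1+h}-A_1|=O(h)=o(h^H)$. So $h^{-H}(X_{1+h}-X_1)$ also converges in law to $N(0,1)$. If the increments of $X$ were stationary, then by (\ref{ss}) this variable would have the law of $X_1$ for every $h$. Then $X_1$ would be $N(0,1)$, contrary to $\E X_1^2\neq1$.
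\end{proof}

\end{document}
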